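\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathfrak F}
\newcommand{\tp}{\tilde p}

\title{Linear partition inequalities and Frenkel's conjecture in rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Frenkel conjectured that the root multiplicities of a symmetric hyperbolic Kac--Moody algebra of rank $d$ are bounded by the numbers of $(d-2)$-colored partitions. The conjecture fails for $E_{10}$, and Legros recently proved it for the rank three algebra $A_1^{++}$. We prove it for $A_2^{++}$, and hence for every symmetric hyperbolic Kac--Moody algebra of rank four.

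We compare Peterson's recurrence with two exact recurrences that come from a denominator identity of Niemann. The discrepancies are controlled by effective linear inequalities for two-colored partitions, Wright's circle method, and a lower bound for lattice sums.
\end{abstract}
\maketitle

\section{Introduction}

Partition functions often appear as dimensions of weight spaces. Let $p_r(n)$ count the partitions of $n$ into parts of $r$ colors, so that
\[
\sum_{n\ge0}p_r(n)q^n=\varphi(q)^{-r},\qquad \varphi(q):=\prod_{n\ge1}(1-q^n).
\]
These numbers are the weight multiplicities of the basic representations of the simply laced affine Lie algebras. Much less is understood about \emph{hyperbolic} Kac--Moody algebras, the indefinite algebras whose proper connected subdiagrams are finite or affine. The dimensions $\mult(\alpha)$ of their root spaces grow exponentially; see \cite{CFL} for a survey. Guided by the no-ghost theorem, Frenkel \cite{Fr} proposed the following bound.

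\begin{conjecture}[Frenkel]\label{conj}
In a symmetric hyperbolic Kac--Moody algebra of rank $d$, with simple roots of norm $2$, every root satisfies $\mult(\alpha)\le p_{d-2}\left(1-(\alpha|\alpha)/2\right)$.
\end{conjecture}

Frenkel proved this bound for Lorentzian lattices of dimension $26$. Kac, Moody and Wakimoto \cite{KMW} showed that it fails for $E_{10}$, and it also fails for $E_6^{++}$ \cite{Nie}. On the other hand, computations of Kleinschmidt, reported in \cite{CFL}, suggest that it holds for the overextended algebras $A_n^{++}$ and $D_n^{++}$. The first of these is the algebra of Feingold and Frenkel \cite{FF}, for which the question is \cite[Exercise 13.37]{Kac}. That case was settled only recently \cite{Leg}.

\begin{theorem}[Legros]
Conjecture \ref{conj} holds for $A_1^{++}$.
\end{theorem}

We consider the next algebra, $\F:=A_2^{++}$, also called $AE_4$ or $HA_2^{(1)}$. Its diagram is a triangle $\alpha_0,\alpha_1,\alpha_2$ together with a node $\alpha_{-1}$ joined to $\alpha_0$. The \emph{level} of a root is its coefficient of $\alpha_{-1}$.

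\begin{example}\label{ex}
Let $\delta=\alpha_0+\alpha_1+\alpha_2$. The roots of level $0$ are those of $A_2^{(1)}$, and the root spaces of level $1$ form its basic representation (see \cite{FF,Kac}). Equality holds in Conjecture \ref{conj} for all of these roots. For instance, $\mult(\alpha_{-1}+n\delta)=p_2(n)$.
\end{example}

To our knowledge, the best previous bound for all roots of $\F$ comes from Niemann's work \cite{Nie}. It replaces $\varphi(q)^{-2}$ by $\varphi(q)^{-2}\varphi(q^{11})^{-2}$, and so exceeds $p_2(n)$ by a factor exponential in $\sqrt n$. We prove the conjectured bound.

\begin{theorem}\label{main}
Every root $\alpha$ of $A_2^{++}$ satisfies
\[
\mult(\alpha)\le p_2\left(1-\frac{(\alpha|\alpha)}2\right).
\]
The inequality is strict if $(\alpha|\alpha)\le-42$ and $\alpha$ is not Weyl conjugate to a root of level $\pm1$.
\end{theorem}

\begin{corollary}\label{rank4}
Conjecture \ref{conj} holds for every symmetric hyperbolic Kac--Moody algebra of rank four.
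\end{corollary}

Our strategy comes from the work of Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW} on hook length biases. They reduce a bias to a linear inequality among shifts of one partition function, decide that inequality with effective bounds on ratios of its values, and treat the related products by Wright's circle method. Here Peterson's recurrence reduces Theorem \ref{main} to a quadratic inequality for $p_2$. Subtracting exact recurrences for two nearby functions leaves losses that are linear in shifts of partition functions, and these can be bounded in the same way. The exact recurrences come from Niemann's identity, which carries out a program of Borcherds \cite{Bor}. One of them uses evaluation at a Coxeter element, an idea that goes back to Kostant \cite{Kos}. The circle method was applied earlier to Niemann's rank three bound by Kim and Lee \cite{KL}. We do not use \cite{Leg}.

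\begin{remark}
The proof uses no tables of root multiplicities. The decimal constants below are values of explicit formulas, rounded in the safe direction.
\end{remark}

Section \ref{sec:lin} contains the linear inequalities, and Section \ref{sec:asy} the application of the circle method. We derive the recurrences in Section \ref{sec:rec} and estimate the lattice sums that occur in them in Section \ref{sec:lat}. Theorem \ref{main} and Corollary \ref{rank4} are proved in Section \ref{sec:proof}, and Section \ref{sec:further} discusses the remaining cases.

\section{Linear inequalities for two-colored partitions}\label{sec:lin}

From now on $p:=p_2$, $Q:=q^{11}$ and $y:=\sqrt D$. All coefficient sequences vanish at negative arguments. The values $p(0),\dots,p(25)$ are
\begin{gather*}
1,2,5,10,20,36,65,110,185,300,481,752,1165,1770,2665,3956,\\
5822,8470,12230,17490,24842,35002,49010,68150,94235,129512.
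\end{gather*}
Put $C:=2\pi/\sqrt3$, $k_0:=3^{1/4}/12$, and
\begin{equation}\label{P}
P_\Lambda(X):=\frac{\Lambda}{2\pi X}I_2(2\sqrt{\Lambda X})
=\frac{\Lambda^{3/4}e^{2\sqrt{\Lambda X}}}{4\pi^{3/2}X^{5/4}}\,\widehat I(2\sqrt{\Lambda X}),
\end{equation}
where $\widehat I(\mu)=\Gamma(\frac52)^{-1}\int_0^{2\mu}e^{-s}s^{3/2}(1-\frac s{2\mu})^{3/2}ds$. This integral shows that
\begin{equation}\label{Ihat}
1-\frac{15}{8\mu}\le\widehat I(\mu)\le\Big(1+\frac3{4\mu}\Big)^{-5/2},\qquad 0\le\widehat I'(\mu)\le\frac{15}{8\mu^2}.
\end{equation}
Let $P:=P_{\pi^2/3}$ and $X=n-\frac1{12}$. The exact formula of Rademacher and Zuckerman \cite{RZ} has the form $p(n)=\frac{\pi}{6X}\sum_{k\ge1}\epsilon_k(n)I_2(C\sqrt X/k)$ for $n\ge1$, with $\epsilon_1=1$ and $|\epsilon_k|\le1$. Since $I_2(\mu/k)\le(2/k)^2I_2(\mu/2)$ for $k\ge2$, we obtain
\begin{equation}\label{rad}
|p(n)/P(X)-1|\le4e^{-C\sqrt X/2}.
\end{equation}

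\subsection{Ratios of values}
The first result plays the role of the ratio bound in \cite{BBCFW}.

\begin{proposition}\label{ratio}
Let $t(n):=\frac{C}{2\sqrt n}-\frac{1.3}n$. Then $p(n)\ge e^{t(n)}p(n-1)$ for $n\ge1$. Consequently, if $N\ge\max(n,7)$ and all $a_h\ge0$, then
\begin{equation}\label{lin}
\sum_{h\ge0}a_h\,p(n-h)\le p(n)\sum_{h\ge0}a_he^{-ht(N)}.
\end{equation}
\end{proposition}

\begin{proof}
For $n\le24$ use the listed values. For $n\ge25$, \eqref{P}--\eqref{rad} give
\[
\log\frac{p(n)}{p(n-1)}\ge\frac C{2\sqrt n}+\frac{0.52}{n^{3/2}}-\frac{1.25}{n-13/12}-9e^{-C\sqrt{n-13/12}/2}\ge t(n).
\]
Finally, $t(j)\ge t(N)$ for $1\le j\le N$.
\end{proof}

\begin{lemma}\label{bounds}
We have the following bounds.
\begin{itemize}
\item[(a)] $p(D+1)\ge k_0y^{-5/2}\exp\big(Cy+\min(0.18,\frac1{y+1})\big)$ for $D\ge1$.
\item[(b)] $p(n)\ge k_0e^{Cz}(z+1.03)^{-5/2}$ for $n\ge0$, where $z=\sqrt{n+1}$.
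\item[(c)] $p(D+1)\le k_0y^{-5/2}\exp(Cy+1.146/y-1/D)$ for $y\ge10$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y<5$ and $z<5$ use the listed values. Otherwise expand \eqref{P}--\eqref{rad}. The logarithm of $p(D+1)y^{5/2}e^{-Cy}/k_0$ is at least
\[
1.145/y-1.3/y^2-0.5/y^3\ge1/(y+1),
\]
and for $y\ge10$ it is at most $1.146/y-1.06/y^2$. The logarithm of $p(n)z^{5/2}e^{-Cz}/k_0$ is at least $-2.49/z+1.2/z^2-1/z^3\ge-\frac52\log(1+1.03/z)$.
\end{proof}

\subsection{A nearby function}
Define nonnegative integers $d_i$ by
\[
\sum_{i\ge0}d_iQ^i=\frac{(1-Q)^2(1-Q^2)}{\varphi(Q)^2}=1+Q^2+2Q^3+3Q^4+4Q^5+8Q^6+10Q^7+\cdots.
\]
Let $p^\circ(n):=\sum_id_ip(n-11i)$ and $R(D):=p^\circ(D+1)/p(D+1)$, and put
\begin{equation}\label{Sigma}
\Sigma(y):=\sum_{2\le i\le D/22}d_i\ell_ie^{-11i\,t(D+1.5-5.5i)},\qquad \ell_i:=\max\Big(3,\frac{20iy}{D-11i}\Big).
\end{equation}

\begin{proposition}\label{lip}
Let $10\le y\le17$. Then $R(D)\le\min(1.25,\,1.001+\Sigma(y)/3)$. If $D'=(1-x)^2D$ is an integer and $0\le x<\frac13$, then
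\[
R(D')\ge R(D)-x\Sigma(y)-0.0013.
\]
\end{proposition}

\begin{proof}
Write $R(D)=\sum_i d_ir_i(D)$, where $r_i(D)=p(D+1-h)/p(D+1)$ and $h=11i$. By \eqref{lin}, $R(D)\le1.25$ and the terms with $i>D/22$ total less than $0.001$ (the worst case is $D=109$). For the other terms, Proposition \ref{ratio} and the convexity of $t$ bound $r_i(D)$ by the exponential in \eqref{Sigma}. This proves the first claim. For the second it suffices to show that
\[
r_i(D')\ge0.999(1-\ell_ix)\,r_i(D)\qquad(2\le i\le D/22,\ \ell_ix<1).
\]
In this range $D'-h\ge21$, so by \eqref{rad} the factor $0.999$ allows us to replace $p$ by $P$.

We have $P'/P=\frac{C}{2\sqrt X}(I_3/I_2)(C\sqrt X)$, and $I_3/I_2$ is increasing and less than $1$. Hence $-(P'/P)'\le C/(4X^{3/2})$. After the replacement, this gives
\[
-\frac{d}{dx}\log r_i(D')\le Cy\Big(\sqrt{\frac{D'}{D'-h}}-1\Big)\le\frac{20iy}{D-h-2Dx}\le\frac{\ell_i}{1-\ell_ix}.
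\]
Integration finishes the proof.
\end{proof}

\section{Asymptotic formulas}\label{sec:asy}

Let $\E(s):=\sum_{k\ge1}\sigma_1(k)e^{-ks}$. The transformation law of $E_2$ reads
\begin{equation}\label{E2}
\E(s)=\frac{\pi^2}{6s^2}-\frac1{2s}+\frac1{24}-\frac{4\pi^2}{s^2}\E\Big(\frac{4\pi^2}s\Big).
\end{equation}
Also $s^2\E(s)=\sum_{d\ge1}s^2/(4\sinh^2(ds/2))$ is decreasing for $s>0$. With $q=e^{-z}$ and $E(z):=66(\E(11z)-\E(33z))$, define
\begin{gather*}
\sum f(n)q^n=\frac{\varphi(Q)}{\varphi(q)^2\varphi(Q^3)},\qquad \sum B(n)q^n=E(z)\sum f(n)q^n,\\
\sum A(n)q^n=\frac{\varphi(Q^3)^2}{\varphi(q)^2}.
\end{gather*}
The number $A(n)$ counts two-colored partitions with no part divisible by $33$. The quotient of the series for $A$ and $f$ is the generating function $\varphi(Q^3)^3/\varphi(Q)$ of $3$-cores. Together with \eqref{lin}, these facts give
\begin{equation}\label{Abound}
f(n)\le A(n)\le p(n),\qquad A(n)\ge a(N)p(n)\quad\text{for }N\ge\max(n,7),
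\end{equation}
where $a(N):=1-2/(e^{33t(N)}-1)$.

\subsection{Wright's circle method}
Let $\Lambda_1=32\pi^2/99$, $\Lambda_2=20\pi^2/99$ and $\kappa=2\sqrt{\Lambda_1}=3.57221\ldots$. We apply Wright's method \cite{Wr} with explicit errors.

\begin{proposition}\label{wright}
For $y\ge6$,
\[
\big|f(D+1)-\sqrt3P_{\Lambda_1}(D)-\sqrt3P_{\Lambda_2}(D)\big|\le e^{1.9y}/y.
\]
For $y\ge10$, $B(D+1)\le(D/4-0.979y+96/D)f(D+1)$.
\end{proposition}

\begin{proof}
Put $\tau=iz/2\pi$ and $\tilde q=e^{-4\pi^2/(33z)}$. Then
\[
F(z):=\sum f(n)q^{n-1}=\frac{\eta(11\tau)}{\eta(\tau)^2\eta(33\tau)}=\frac{F_0(z)\,\varphi(\tilde q^3)}{\varphi(\tilde q)\varphi(\tilde q^{33})^2},\qquad F_0(z):=\frac{\sqrt3z}{2\pi}e^{\Lambda_1/z}.
\]
We integrate $F(z)e^{Dz}/(2\pi i)$ over $z=x+iv$, $|v|\le\pi$, where $x\le0.16$. The major arc is $|v|\le\sqrt3x$.

On the minor arc, every $\mathrm{SL}_2(\mathbb Z)$-image of $\tau$ has imaginary part at most $\pi/(2x)$. The invariance of $(\operatorname{Im}\tau)^{1/2}|\eta(\tau)|^2$ therefore gives $|\eta(\tau)|^{-2}\le1.01(x/\pi)e^{\pi^2/(12x)}$. Moreover,
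\[
|\eta(11\tau)/\eta(33\tau)|\le e^{11x/12}\prod_{n\ge1}(1+|Q|^n)\le1.16\,e^{\pi^2/(132x)}.
\]
Thus $|F|\le0.38xe^{0.9/x}$ there.

Take $x=0.95/y$. On the major arc $|\tilde q|\le0.152$, so
\[
|F-F_0(1+\tilde q)|\le2.5|F_0\tilde q^2|\le1.38xe^{0.8/x}.
\]
Close the contour for $F_0(1+\tilde q)$ along the circle $|z|=2x$, on which $\operatorname{Re}(1/z)\le1/(4x)$ and $\operatorname{Re}z\le x$. The closed integral equals the two main terms. The three errors total at most $(0.38x+2.3x^2)e^{Dx+0.9/x}\le e^{1.9y}/y$. By \eqref{P} this is less than $\sqrt3P_{\Lambda_2}(D)$, so
\begin{equation}\label{flow}
f(D+1)\ge\sqrt3P_{\Lambda_1}(D)\qquad(y\ge6).
\end{equation}

For $B$ take $x=1.4/y$. On the major arc $|\tilde q|\le0.119$ and $|F/F_0-1|\le1.29|\tilde q|$. Let $E_0=\Lambda_1/(4z^2)-2/z$. By \eqref{E2}, $|E-E_0|\le3.73|\tilde q/z^2|$ and $|E|\le1.81/|z|^2$. Hence $|FE-F_0E_0|\le1.68e^{\Lambda_2/x}/x$. On the minor arc $|E|\le0.9/x^2$. The same contour gives
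\[
B(D+1)\le\sqrt3P_{\Lambda_1}(D)\Big(\frac D4-\frac{7y}{2\kappa}\frac{I_1(\kappa y)}{I_2(\kappa y)}\Big)+0.93e^{2.825y}.
\]
Now use $I_1\ge I_2$, \eqref{flow}, and $\sqrt3P_{\Lambda_1}(D)\ge0.1758y^{-5/2}e^{\kappa y}$.
\end{proof}

\subsection{A convex bound for $\log(p/f)$}
Let $\varepsilon=C-\kappa\approx0.055387$ and $a_0=\frac12\log3-\frac34\log\frac{33}{32}\approx0.526227$. Define
\[
\psi(y):=\varepsilon y-a_0+\frac{1.672}y-\frac{1.145}{y^2}\quad(y\ge6),\qquad \psi(y):=\frac y6\psi(6)\quad(0\le y\le6).
\]
This function is convex, with $0<\psi'<\varepsilon$. Hence
\[
g(y):=\psi(y)-\psi(y/3)-\psi(2y/3)
\]
is nondecreasing, and it tends to $a_0$.

\begin{corollary}\label{psi}
We have $f(D+1)\ge e^{-\psi(y)}p(D+1)$ for $D\ge0$, and the difference is at least $e^{1.9y}$ for $y\ge11$. For $y\ge10$, $f(D+1)\le(1+0.02/y)e^{-\psi(y)}p(D+1)$.
\end{corollary}

\begin{proof}
For $n\le10$ we have $f(n)=p(n)$. For $n\le36$ we have $1-f(n)/p(n)\le(p(n-11)+p(n-22))/p(n)$. This is below $0.021$ for $n\le25$ and below $0.042$ for $n\le36$. Since $\psi(y)\ge0.0088y$, this covers $y<6$.

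For $y\ge6$ put $X=D+\frac{11}{12}$. By \eqref{P} and \eqref{Ihat},
\[
\log\frac{P(X)}{\sqrt3P_{\Lambda_1}(D)}=\varepsilon y-a_0+C(\sqrt X-y)-\frac54\log\frac XD+\epsilon,\qquad0\le\epsilon\le\frac{0.0089}y+\frac{0.261}{y^3}.
\]
Expanding and using \eqref{rad}, we find that $\log\big(p(D+1)/\sqrt3P_{\Lambda_1}(D)\big)$ is at most $\psi(y)$. For $y\ge10$ it is at least $\psi(y)-0.014/y$. By Proposition \ref{wright}, the difference of the two sides of \eqref{flow} is at least $e^{1.9y}$ for $y\ge11$. For $y\ge10$ it is at most $0.005/y$ times the right side.
\end{proof}

\section{Recurrences}\label{sec:rec}

\subsection{Peterson's recurrence}
Let $\A_0$ be the $A_2$ root lattice, with simple roots $e_1,e_2$ and highest root $\mathbf e=e_1+e_2$. Let $\A_0,\A_1,\A_2$ be its cosets in the weight lattice. Put $L_j=\mathbb Z^2\times\A_j$, $L=L_0$ and $L^*=\bigcup L_j$. For $\gamma=(a,b,l)$ and $\gamma'=(a',b',l')$ set
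\[
\langle\gamma,\gamma'\rangle=ab'+a'b-l\cdot l',\qquad D(\gamma)=\tfrac12\langle\gamma,\gamma\rangle,\qquad y_\gamma=\sqrt{\max(D(\gamma),0)}.
\]
We call $\gamma$ timelike, null or spacelike according as $D(\gamma)$ is positive, zero or negative. The root lattice of $\F$ is $L$, with $(\cdot|\cdot)=-\langle\cdot,\cdot\rangle$ and
\[
\alpha_{-1}=(1,-1,0),\quad\alpha_0=(0,1,\mathbf e),\quad\alpha_i=(0,0,-e_i),\quad\delta=(0,1,0).
\]
The height of $\gamma$ is $\langle\rho,\gamma\rangle$, where $\rho=(3,4,\mathbf e)$. The roots are the nonzero $\gamma\in L$ with $D(\gamma)\ge-1$ \cite[Proposition 5.10]{Kac}.

Fix a timelike $\beta=(m,n,l_0)\in L$ with $\langle\beta,\alpha_i\rangle\ge0$ for all $i$. Write $D=D(\beta)$ and $K=2D+2\langle\rho,\beta\rangle$. Then $n\ge m$ and $l_0/m$ lies in the fundamental alcove. Hence $3|l_0|^2\le2m\,l_0\cdot\mathbf e\le2m^2$, and so
\begin{equation}\label{K}
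m\le\sqrt{3/2}\,y,\qquad K\le2D+6D/m+8m.
\end{equation}

A \emph{splitting} is an ordered pair $(\gamma,\gamma')$ with sum $\beta$, in which each member has positive height and is either a multiple of a root or a timelike vector of $L^*$. It is \emph{even} if $\gamma\in L$, and \emph{odd} otherwise. Its weight is $w=\langle\gamma,\gamma'\rangle=D-D(\gamma)-D(\gamma')$. We claim that
\begin{equation}\label{split}
w\ge0,\qquad y_\gamma+y_{\gamma'}\le y,\qquad w\le2D\ \text{ if $\gamma$ is null}.
\end{equation}
If neither member is spacelike, this follows from the reverse Cauchy--Schwarz inequality. If $\gamma'=k\alpha$ with $\alpha$ a real root, then $w=\langle\beta,\gamma'\rangle+2k^2\ge2k^2$. Thus $D(\gamma)\le D-k^2$, and the claim follows again.

Let $c(\gamma)=\sum_k\mult(\gamma/k)/k$ and $\tp(\gamma)=\sum_kp(1+D(\gamma/k))/k$, summed over $k\ge1$ with $\gamma/k\in L$. Peterson's recurrence \cite[Exercise 11.11]{Kac} states that
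\begin{equation}\label{pet}
Kc(\beta)=\sum_{\rm even}w\,c(\gamma)c(\gamma').
\end{equation}
Our goal is the following inequality.

\begin{theorem}\label{super}
If $m\ge2$ and $D\ge21$, then
\[
S:=\frac1{p(D+1)}\sum_{\rm even}w\,\tp(\gamma)\tp(\gamma')<K.
\]
\end{theorem}

We assume $m\ge2$ until this has been proved.

\subsection{Niemann's identity}
Let $\sum p^*(n)q^n=(\varphi(q)\varphi(Q))^{-2}$. Let $\mathbb L$ be the sum of $II_{1,1}$ and the sublattice of the Leech lattice fixed by an automorphism of cycle shape $1^211^2$. The following is the case $N=11$ of \cite[Theorem 1.7]{Nie} and its corollary.

\begin{theorem}[Niemann]\label{nie}
There is a generalized Kac--Moody algebra $\mathfrak G$ in which a nonzero $r\in\mathbb L$ has multiplicity $p^*(1-r^2/2)$, plus $p^*(1-r^2/22)$ if $r\in11\mathbb L^*$. Its Weyl vector $\rho'$ is isotropic, and
\[
e^{\rho'}\prod_{r>0}(1-e^r)^{\mult(r)}=\sum_{v\in W}\det(v)\,v\big(e^{\rho'}\varphi(e^{\rho'})^2\varphi(e^{11\rho'})^2\big).
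\]
\end{theorem}

There is only one even lattice of signature $(5,1)$ with discriminant group $(\mathbb Z/11)^2$ \cite[Chapter 15]{CS}. We may therefore take $\mathbb L=\bigcup_jL_j\times\A_j$, with norm $(\gamma,\lambda)^2=-2D(\gamma)+11|\lambda|^2$. Then $11\mathbb L^*$ consists of the elements with $\gamma\in11L^*$. For $\gamma\in L_j$, the multiplicities above $\gamma$ are recorded by
\[
G_\gamma(\theta)=\sum_{\lambda\in\A_j}\Big(p^*\big(1+D(\gamma)-\tfrac{11}2|\lambda|^2\big)+\mathbf 1_{\gamma\in11L^*}\,p^*\big(1+\tfrac1{11}D(\gamma)-\tfrac12|\lambda|^2\big)\Big)e^{i\lambda\cdot\theta}.
\]
We call the two summands the \emph{short} and \emph{long} parts. Put
\[
H_\gamma(\theta):=\sum_{\gamma/k\in L^*}\frac1kG_{\gamma/k}(k\theta).
\]
Let $\chi_\lambda$ denote the irreducible characters of $\mathrm{SU}(3)$, and $\mathfrak d(\theta)$ its Weyl denominator.

\begin{proposition}\label{ident}
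If $D\le20$, then $\mult(\beta)\le p(D+1)$ in $\F$. For every $D$,
\begin{equation}\label{master}
KH_\beta+11\big(\nabla^2+2\nabla\log\mathfrak d\cdot\nabla\big)H_\beta=\sum_{\rm all}\big(wH_\gamma H_{\gamma'}+11\nabla H_\gamma\cdot\nabla H_{\gamma'}\big).
\end{equation}
\end{proposition}

\begin{proof}
The formula for $G_\gamma$ shows that the roots of $\mathfrak G$ with $\gamma$ spacelike are exactly the $(\alpha,0)$ with $\alpha$ a real root of $\F$. The roots with $\gamma=0$ form a system of type $A_2$. No other root is orthogonal to a timelike point of $L\otimes\mathbb R$. Hence $\mathfrak G$ has a chamber whose closure contains the chamber of $\F$, and whose simple roots include the four $(\alpha_i,0)$ and the two $(0,e_i)$. Thus $\mathfrak G$ contains commuting copies of $\F$ and $\mathfrak{sl}_3$. So $\mult(\beta)$ is at most the multiplicity of the trivial character in $G_\beta$. For $D\le20$ this is $p^\circ(D+1)=p(D+1)$, by \eqref{weyl} below.

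These six simple roots force $\rho'=(\rho,-\mathbf e)$. The product in Theorem \ref{nie} is therefore $\pm e^\rho\mathfrak d\exp(-\sum_{\gamma>0}H_\gamma e^\gamma)$. It is supported on isotropic vectors, so it is annihilated by the second order operator that multiplies $e^\gamma e^{i\lambda\cdot\theta}$ by $2D(\gamma)-11|\lambda|^2$. The same is true of $e^\rho\mathfrak d$. The product rule now gives \eqref{master}.
\end{proof}

By Weyl's formula, the coefficient of $\chi_\lambda$ in a symmetric sum $\sum\mathsf m(\nu)e^{i\nu\cdot\theta}$ is $\sum_{v\in S_3}\det(v)\mathsf m(\lambda+\mathbf e-v\mathbf e)$. For the short part of $G_\gamma$ and dominant $\lambda\in\A_j$, this is the coefficient of $q^{1+D(\gamma)-11|\lambda|^2/2}$ in
\begin{equation}\label{weyl}
\frac{(1-Q^{j_1})(1-Q^{j_2})(1-Q^{j_1+j_2})}{\varphi(Q)^2\varphi(q)^2},\qquad j_i=1+\lambda\cdot e_i.
\end{equation}
This series dominates $\varphi(q)^{-2}$ coefficientwise. In the same way, the long part is a nonnegative combination of characters.

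We need two crude bounds. The \emph{mass} of a sum of exponentials is its value at $\theta=0$.

\begin{lemma}\label{crude}
{\rm(a)} If $\gamma$ is timelike and $G_\gamma$ has a long part, then $D(\gamma)\ge242/3$, and $D(\gamma)\ge121$ if $\gamma\in L$. With $T=1+D(\gamma)/11$, this part has weights $|\lambda|^2\le2T$ and mass at most $9.1Te^{3.79\sqrt T}$.

{\rm(b)} If $y\ge10$, then $H_\beta$ minus the short part of $G_\beta$ has weights $11|\lambda|^2\le5D$ and mass at most $ye^{1.9y}/4$.
\end{lemma}

\begin{proof}
Timelike vectors of $L^*$ have $D(\gamma)\ge2/3$. A disc of radius $r$ contains at most $\frac\pi{\sqrt3}(r+\sqrt{2/3})^2$ points of $\A_j$. Also $p^*(n)\le e^{3.79\sqrt n}$, because $\varphi(e^{-s})^{-2}\le e^{\pi^2/(3s)}$. This gives (a).

For $s\le1$, modularity improves the last inequality by a factor $s/6$. Moreover $\sum_{\lambda\in\A_j}e^{-s|\lambda|^2/2}\le8.5\max(1,1/s)$. Evaluating the generating function at $q=e^{-3.8/y}$ bounds the mass of the short part of $G_{\beta/k}$ by $0.79e^{1.9y}$ for $k\ge2$. Each long part has mass at most $0.05e^{1.9y}$. Since $k^2\le3D/2$, (b) follows.
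\end{proof}

\subsection{Averaging over $\mathrm{SU}(3)$}
Let $c_\lambda(\gamma)$ be the coefficient of $\chi_\lambda$ in $H_\gamma$. For $\gamma\notin L$ put $n_\gamma:=D(\gamma)-8/3\in\mathbb Z$. We will use the inequality
\begin{equation}\label{185}
p(4j+8)\ge185\,p(j),
\end{equation}
which follows from the listed values and \eqref{lin}. For $j\ge8$ the constant may be replaced by $3000$.

\begin{proposition}\label{haar}
For a member $\gamma$ of an even splitting, $c_0(\gamma)\ge\tp(\gamma)+(p^\circ-p)(1+D(\gamma))$. If $D\le289$, then
\[
Kc_0(\beta)\ge\sum_{\rm even}w\,c_0(\gamma)c_0(\gamma')+0.98\sum_{\rm odd}\big(w+\tfrac{88}3\big)p(n_\gamma)p(n_{\gamma'})-\mathcal N.
\]
Here $\mathcal N=24\sum(k-1)h\,p^*(\max(D-h-32,9))$, summed over $k\ge2$ with $h=11km\le D-24$.
\end{proposition}

\begin{proof}
If $\chi$ is irreducible, the trivial character occurs in $\chi(k\theta)$ with coefficient $\mathsf m(0)-\mathsf m(\mathbf e)\ge0$ for $k=2$, and with coefficient at least $\mathsf m(0)$ for $k\ge3$. With \eqref{weyl} this proves the first claim. Integrating \eqref{master} against Haar measure gives
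\[
Kc_0(\beta)=\sum_{\rm all}\sum_\lambda(w+11\Omega_\lambda)\,c_\lambda(\gamma)c_{\lambda^*}(\gamma'),\qquad\Omega_\lambda=\lambda\cdot(\lambda+2\mathbf e).
\]
For the two fundamental weights, $11\Omega_\lambda=88/3$. We must examine the signs of the other terms. A spacelike $\gamma$ carries only the trivial character.

Let $\gamma$ be timelike, and put $n=1+D(\gamma)-11|\lambda|^2/2$. A negative contribution to $c_\lambda(\gamma)$ has the form $-p^*(n_k)/k$ with $k\ge2$. It comes from a weight $\nu=(\lambda+\mathbf e-v\mathbf e)/k\ne0$ of $G_{\gamma/k}$, where $v$ is one of the three reflections. Since $D(\gamma)\le289$, we have $k\le10$ and no long part is involved. Integrality of $\nu$ gives $|k\nu|^2-|\lambda|^2\ge2k-2$, whence
\[
n\ge k^2n_k+(k-1)(10-k).
\]
If $n<8$, only $k=10$ and $n_k=0$ can occur, and the negative part is at most $0.3p(n)$. If $n\ge8$, it is at most $5.8p^*(j)\le8.2p(j)$, where $j=\lfloor(n-8)/4\rfloor\le70$. By \eqref{weyl} and \eqref{185}, $c_\lambda(\gamma)\ge0$. For fundamental $\lambda$ and $n<40$, only $k=2$ occurs. Hence \eqref{185} gives $c_\lambda(\gamma)\ge0.99p(n_\gamma)$ for fundamental $\lambda$.

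A null $\gamma$ carries a nontrivial character only if $\gamma=11k\delta'$ with $\delta'$ primitive. In that case $H_\gamma$ is a constant plus $\sum_{d|k}\chi_{\mathbf e}(d\theta)/d$, and for $d\ge2$
\[
\chi_{\mathbf e}(d\theta)=2+\sum_{v\in S_3}\det(v)\chi_{(d-1)\mathbf e+v\mathbf e}.
\]
The total coefficient of $\chi_{\mathbf e}$ is positive. Each $d\ge2$ gives at most three other nontrivial negative terms, all with $|\lambda|^2\ge6$ and $\Omega_\lambda\le2d(d+1)$. Such a weight occurs in $H_{\gamma'}$ only if $D(\gamma')\ge24$, or if $\gamma'$ is of the same kind as $\gamma$, with $k\ge2$.

If $\delta'\ne\delta$, then $\langle\beta,\delta'\rangle\ge D/m\ge\sqrt{2/3}\,y$. For $k\ge2$ and $y\le17$ this makes $\gamma'$ spacelike. So we may assume that $\delta'=\delta$ and $w=h=11km\le D-24$. Then
\[
\tfrac3d\big(h+22d(d+1)\big)\le6h.
\]
Also $c_{\lambda^*}(\gamma')$ is at most the multiplicity of that weight in $H_{\gamma'}$, which is at most $2p^*(\max(D-h-32,9))$. Summing over $d$, $k$ and the two orders gives $\mathcal N$.
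\end{proof}

\subsection{Evaluation at a Coxeter element}
For an even splitting put $\Delta=\psi(y)-\psi(y_\gamma)-\psi(y_{\gamma'})$. This is nonnegative, by \eqref{split} and convexity. Define
\begin{align*}
\mathcal G&:=\frac1{p(D+1)}\sum_{\rm even}w\,\tp(\gamma)\tp(\gamma')(e^\Delta-1),\\
\mathcal A&:=\frac{0.98\cdot33\,e^{\psi(y)}}{p(D+1)}\sum_{\rm odd}A(n_\gamma)A(n_{\gamma'}),\\
\mathcal L&:=\frac D4-0.97y+\frac{160}D+\frac{0.02K}y+\frac{88}m\,\E\Big(\frac{35.64}y\Big).
\end{align*}

\begin{proposition}\label{cox}
If $y\ge10$, then $S+\mathcal G+\mathcal A\le K+\mathcal L$.
\end{proposition}

\begin{proof}
We evaluate \eqref{master} at $\theta_0=2\pi\mathbf e/3$, take real parts, and multiply by $e^{\psi(y)}/p(D+1)$.

A rotation of order three moves $\theta_0$ by $2\pi$ times a weight outside $\A_0$. Hence characters with weights in $\A_1$ or $\A_2$ vanish at $\theta_0$, and their gradients there are multiples of the gradient $\mathbf v$ of the corresponding fundamental character. We have $\mathbf v\cdot\bar{\mathbf v}=3$. For the same reason, $\mathfrak d$ and the characters with weights in $\A_0$ have zero gradient at $\theta_0$. We use the classical identities (see \cite{BBG,MO})
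\begin{align*}
\sum_{\lambda\in\A_0}e^{i\lambda\cdot\theta_0}Q^{|\lambda|^2/2}&=\frac{\varphi(Q)^3}{\varphi(Q^3)},\\
\sum_{\lambda\in\A_1}i\lambda\, e^{i\lambda\cdot\theta_0}Q^{|\lambda|^2/2}&=Q^{1/3}\varphi(Q)^2\varphi(Q^3)^2\,\mathbf v.
\end{align*}
They show that for $\gamma\in L$ the short parts of $G_\gamma$ and $11\nabla^2G_\gamma$ take the values $f(1+D(\gamma))$ and $B(1+D(\gamma))$. For $\gamma\notin L$, the short part has gradient $A(n_\gamma)\mathbf v$.

\emph{The left side.} By Proposition \ref{wright}, Corollary \ref{psi} and Lemma \ref{crude}(b), it is at most
\begin{equation}\label{left}
(1+0.02/y)(K+D/4-0.979y+96/D)+30/D.
\end{equation}

\emph{Odd splittings.} We have $\nabla H_\gamma(\theta_0)=(1+\epsilon)A(n_\gamma)\mathbf v$ with $|\epsilon|\le0.01$. Indeed, write $n=n_\gamma$. If $n\le32$, then $A(n)=p(n)$, only $k\le2$ occurs, and \eqref{185} applies. If $n\ge33$, then $A(n)\ge e^{-0.056\sqrt n}p(n)$, and there are fewer than $\sqrt n$ short terms with $k\ge2$. By \eqref{lin} each is at most $e^{-(3n/4+2)t(n)}p(n)$, so they contribute at most $0.005$ to $\epsilon$. By Lemma \ref{crude}(a), so do the long parts. The odd splittings therefore contribute at least $\mathcal A$.

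\emph{Even splittings.} The value $G_{\gamma/k}(k\theta_0)$ is the mass if $3\mid k$, and is $G_{\gamma/k}(\theta_0)$ otherwise. Corollary \ref{psi} thus gives $H_\gamma(\theta_0)\ge e^{-\psi(y_\gamma)}\tp(\gamma)$, since the surplus $e^{1.9y}$ in that corollary absorbs any timelike long part. The only exceptions are the null vectors $\gamma=11k\delta'$. For these, $\chi_{\mathbf e}(\theta_0)=-1$ gives $H_\gamma(\theta_0)\ge\tp(\gamma)-\sigma_1(k)/k\ge0$. So the even splittings contribute at least $S+\mathcal G$ minus
\begin{equation}\label{null}
\frac2{p(D+1)}\sum_{\gamma=11k\delta'}\frac{\sigma_1(k)}k\,w\,e^{\psi(y)-\psi(y_{\gamma'})}\,\tp(\gamma').
\end{equation}

\emph{The sum \eqref{null}.} Here $D(\gamma')=D-w$ and $\psi(y)-\psi(y_{\gamma'})\le\varepsilon w/y$. First replace $\tp(\gamma')$ by $p(D+1-w)$, and apply \eqref{lin} with $t(D+1)-\varepsilon/y\ge1.62/y$. The terms with $\delta'=\delta$ total at most
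\[
22m\,\E(17.82m/y)\le(88/m)\,\E(35.64/y).
\]
A null vector $\gamma_0=(a,b,l)$ with $a\ge1$ satisfies
\[
\langle\beta,\gamma_0\rangle=\frac{aD}m+\frac m{2a}\Big|l-\frac aml_0\Big|^2.
\]
So if $\langle\beta,\gamma_0\rangle\le Ty$, then $a\le\sqrt{3/2}\,T$, and there are at most $13T^3$ such vectors. The terms with $\delta'\ne\delta$ therefore total at most
\[
27y\int_{\sqrt{2/3}}^\infty13\cdot17.8\,T^5e^{-17.8T}dT<0.001y.
\]
Finally, by \eqref{split} the sum \eqref{null} has at most $0.09y^3$ terms. In each of them $\sigma_1(k)/k\le1+\log(D/11)$, and our replacement costs at most $p(\lfloor D/4\rfloor+1)\log D$. By \eqref{rad}, the total cost is below $10/D$. Combining these bounds with \eqref{left} completes the proof.
\end{proof}

\section{Lattice sums}\label{sec:lat}

Let $s\in\{0,5/3\}$, $Y=D-4s$ and $M\ge10.4$. Fix $j$, and consider the splittings with $\gamma\in L_j$ and $D(\gamma),D(\gamma')>s$. For these put
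\[
z=\sqrt{D(\gamma)-s},\quad z'=\sqrt{D(\gamma')-s},\quad u=z+z',\qquad Z:=\sum\big(u/\sqrt Y\big)^M.
\]
We write $\mu=C\sqrt Y$, $N=M/2+1$, $\sigma=4s/Y$, and
\begin{gather*}
\xi=\frac mY\sqrt{\frac{M+7}{2\pi}},\qquad\vartheta=0.68\,\frac{M+4}{M+2}\,\xi,\qquad Z_0=\frac{\pi\sqrt{2\pi/3}\;Y^2}{(M+4)\sqrt{M+7}},\\
\mathsf E(v)=6.4(1-v)\,\Gamma(N+1)\Big(\frac2{\mu\sqrt{1-v}}\Big)^N\Big(\frac{M+4}\mu+\vartheta\Big).
\end{gather*}
For $0<a<m$ let $v_a=(2a/m-1)^2$. Let $\varrho(v)=1-\sigma v/(1-v)$ and
\[
\Pi(v)=(1-v)\,\varrho(v)^N\big(\sqrt{1-v}\,\varrho(v)-\vartheta\big).
\]

\begin{lemma}\label{slice}
We always have $u\le\sqrt Y$. If $\vartheta<1$ and $\varrho(v_a)>0$, then the $\gamma$ of level $a$ contribute at least $(1+0.18\xi)\,Z_0\,(\Pi(v_a)-\mathsf E(v_a))/m$ to $Z$.
\end{lemma}

\begin{proof}
Let $\gamma=(a,b,l)$, $x=a/m$ and $\zeta=\sqrt{1-v_a}$. Completing the square gives
\[
\frac{z^2}x+\frac{z'^2}{1-x}=\varrho Y,\qquad\varrho:=\varrho(v_a)-\frac{2|l-xl_0|^2}{\zeta^2Y}.
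\]
Fix $l$. Write $z=\sqrt{x\varrho Y}\cos\phi$ and $\sqrt x=\cos\phi_0$, so that $u=\sqrt{\varrho Y}\cos(\phi-\phi_0)$. As $b$ varies, $\cos^2\phi$ moves in steps of $m/(\varrho Y)$. Put $T=\zeta\varrho Y/m$. For $\omega<\pi/4$, at least $\lfloor T\sin2\omega\rfloor$ values of $b$ satisfy $|\phi-\phi_0|\le\omega$. Since $\cos^2\omega\ge\sqrt{\cos2\omega}$, the sum over $b$ is at least
\[
\varrho^{M/2}\sum_{k\ge1}h(k),\qquad h(k)=(1-k^2/T^2)_+^{\nu},\quad\nu=M/8.
\]
Euler--Maclaurin summation gives, for every real shift $k_1$,
\begin{equation}\label{EM}
\Big|\sum_{k\in\mathbb Z}h(k+k_1)-\int h\Big|\le\tfrac1{16}\operatorname{Var}(h')=\tfrac14\max|h'|.
\end{equation}
Let $J=\int_0^\infty h$. The bounds $\sqrt{\nu+3/4}\le\Gamma(\nu+\frac32)/\Gamma(\nu+1)\le\sqrt{\nu+7/8}$ of \cite{Wat} give $J\ge\zeta\varrho/\xi$ and $J\max|h'|\le0.96$. Hence $\sum_{k\ge1}h(k)\ge J-\frac12-0.12/J$. This expression is increasing and concave in $J$, and positive at $J=0.68$. Comparison with its chord over $[0.68,1/\xi]$ shows that
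\[
\sum_{k\ge1}h(k)\ge(1+0.18\xi)(\zeta\varrho/\xi-0.68).
\]

It remains to sum over $l$. For $k\in\{N,N+1\}$, Poisson summation gives
\[
\sum_l\varrho_+^{k-1}=\frac{\pi\zeta^2Y\varrho(v_a)^k}{2\sqrt3\,k}(1+\epsilon),\qquad|\epsilon|\le6.4\,\Gamma(k+1)\Big(\frac2{\zeta\mu\sqrt{\varrho(v_a)}}\Big)^k.
\]
Here we have bounded the Bessel function $J_k$ by $1$, and used $\sum(3|\lambda|^2/2)^{-k/2}\le6.4$, summed over the nonzero weights $\lambda$. The lemma follows.
\end{proof}

The function $(1-v)(\sqrt{1-v}\varrho(v)-\vartheta)$ is convex. Its tangent at $0$ and Bernoulli's inequality for $\varrho^N$ show that $\Pi(v)\ge(1-\vartheta)(1-\omega v)$ on $[0,1/\omega]$, provided that
\begin{equation}\label{omega}
\omega\ge\frac{3/2+\sigma-\vartheta}{1-\vartheta}+N\sigma.
\end{equation}
Therefore
\begin{equation}\label{par}
Z/Z_0\ge(1-\vartheta)\phi_m-\mathsf E(1/\omega),\qquad\phi_m:=\frac1m\sum_{0<a<m}(1-\omega v_a)_+,
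\end{equation}
and this bound may be multiplied by $1+0.18\xi$. From now on let
\[
b:=1-\frac m{2y^{3/2}},\qquad U(y):=\frac{24}y-\frac{12}{y^2}.
\]

\subsection{Odd splittings}
\begin{proposition}\label{odd}
Let $s=5/3$ and $j=1$. Take $M=\mu-3.2$ for $21\le D\le99$, and $M=\mu-4$ for $D\ge100$. With $p_0=k_0e^{\mu/2}(\sqrt Y/2+1.03)^{-5/2}$, we have
\[
\sum_{\rm odd}p(n_\gamma)p(n_{\gamma'})\ge2p_0^2Z,\qquad\sum_{\rm odd}\big(w+\tfrac{88}3\big)p(n_\gamma)p(n_{\gamma'})\ge\big(D+\tfrac{176}3\big)p_0^2Z.
\]
If $y\ge10$, then $p_0^2Z\ge0.94\,b\,e^{-U(y)}p(D+1)$.
\end{proposition}

\begin{proof}
The two cosets contribute equally, and $z^2=n_\gamma+1$. The logarithm of the bound in Lemma \ref{bounds}(b) is convex in $z$, with slope at most $M/\sqrt Y$ at $\sqrt Y/2$. Its tangent there gives $p(n_\gamma)p(n_{\gamma'})\ge p_0^2(u/\sqrt Y)^M$, which is the first inequality.

Let $\epsilon=0.6$ if $D\le99$, and $\epsilon=1$ otherwise. Then
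\[
w+\tfrac{88}3=D+26-u^2+2zz'\ge\big(\tfrac D2+\tfrac{88}3\big)(4zz'/u^2)^\epsilon.
\]
The function $\epsilon\log z-\frac52\log(z+1.03)$ also lies above its tangent at $\sqrt Y/2$ for $z\ge1$. For $\epsilon=0.6$ it is convex there. For $\epsilon=1$ its derivative first decreases and then increases, and is smaller at $1$ than at $\sqrt Y/2\ge4.8$. The second inequality follows in the same way as the first.

Now let $y\ge10$. Then $\xi\le0.835m/y^{3/2}$, $\vartheta\le0.722\xi\le0.234$, $\sigma\le1/14$ and $N\sigma\le1.19$. Put $v_*=0.79^2$. On $[0,v_*]$ we have $\sqrt{1-v}\varrho(v)-\vartheta\ge(1-\vartheta)(1-v)$, because the left side is concave and the inequality holds at both ends. Bernoulli's inequality for $\varrho^{N/2}$ then gives
\[
\Pi(v)\ge(1-\vartheta)\big(1-(1+N\sigma/2)v\big)^2\ge(1-\vartheta)(1-v/v_*)^2.
\]
We have $\frac1m\sum_a(1-v_a/v_*)_+^2\ge0.411$, directly for $m\le9$ and by \eqref{EM} for $m\ge10$. Also $\mathsf E(v_*)\le0.003$. Hence $Z\ge0.408\,bZ_0$. By Lemma \ref{bounds}(c), $p_0^2Z_0/p(D+1)$ is at least
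\[
\frac4{\sqrt3}\Big(\frac DY\Big)^{5/4}\Big(1+\frac{2.06}{\sqrt Y}\Big)^{-5}\Big(1+\frac3\mu\Big)^{-1/2}e^{\mu-Cy-1.146/y+1/D}.
\]
This is at least $\frac4{\sqrt3}\exp(-23.96/y+19.9/y^2-75/y^3)\ge\frac4{\sqrt3}e^{-U(y)}$.
\end{proof}

\subsection{Even splittings}
\begin{proposition}\label{even}
If $y\ge17$, then $\mathcal G\ge0.577\,(1+3.6/y)(e^{g(y)}-1)\,bD$.
\end{proposition}

\begin{proof}
Take $s=0$, $j=0$ and $M=Cy-7$. The function $x\mapsto\psi(y)-\psi(xy)-\psi(y-xy)$ is concave and symmetric about $\frac12$, so
\begin{equation}\label{tent}
\psi(y)-\psi(xy)-\psi(y-xy)\ge g(y)\min(1,3x)\qquad(0\le x\le\tfrac12).
\end{equation}
Put $\tau=|z-z'|/u$. Then $\Delta\ge g(y)\min(1,\frac32(1-\tau))$. Since $g<0.53$, for $\tau\ge\frac13$ we obtain
\[
\frac{e^\Delta-1}{e^{g(y)}-1}\ge\tfrac32(1-\tau)e^{-0.15(3\tau-1)}\ge(1-\tau^2)^{3/2}.
\]
In the last step, the logarithm of the quotient of the two sides is convex, with minimum greater than $0.03$. For $\tau<\frac13$ the outer inequality is clear. Next, $w\ge(D-u^2/2)(1-\tau^2)$, and Lemma \ref{bounds}(a) gives $\tp(\gamma)\tp(\gamma')\ge k_0^2(zz')^{-5/2}e^{Cu+4/(y+2)}$. As $1-\tau^2=4zz'/u^2$, each summand of $p(D+1)\mathcal G$ under consideration is at least
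\[
32k_0^2e^{4/(y+2)}(e^{g(y)}-1)\,(D-u^2/2)u^{-5}e^{Cu}.
\]
Logarithmic differentiation shows that $(D-u^2/2)u^{-5}e^{Cu}\ge\frac12Dy^{-5}e^{Cy}(u/y)^M$ for $u\le y$.

Here $\xi\le0.76m/y^{3/2}$ and $\vartheta\le0.705\xi\le0.16$, so we may take $\omega=1.6$ in \eqref{par}. Then $\phi_m\ge\frac12$, directly for $m\le6$ and by \eqref{EM} for $m\ge7$. Also $\mathsf E(1/\omega)<10^{-5}$. Thus $Z\ge0.4999\,bZ_0$, and Lemma \ref{bounds}(c) gives
\[
\mathcal G\ge0.577\,(e^{g(y)}-1)\,bD\;\frac{e^{4/(y+2)-1.146/y+1/D}}{1-3/(Cy)}.
\]
The last fraction is at least $1+3.6/y$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{super} for $21\le D\le99$}
Put $X=c_0(\beta)-p(D+1)+\mathcal N/K$ and $\Theta(D)=p_0^2Z_0$. By Propositions \ref{haar} and \ref{odd}, it suffices to prove that
\begin{equation}\label{need}
\frac Z{Z_0}>\frac{KX}{0.98(D+176/3)\Theta(D)}.
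\end{equation}

We first bound $X$. For $D\le23$ we have $H_\beta=G_\beta$. For $24\le D\le99$, the mass of $G_{\beta/k}$ is at most $1.2p(\lfloor D/k^2\rfloor+1)$ for $2\le k\le12$. Also $p(\lfloor D/9\rfloor+1)\le\frac15p(\lfloor D/4\rfloor+1)$. Thus
\[
c_0(\beta)\le p^\circ(D+1)+p(\lfloor D/4\rfloor+1).
\]
We have $\mathcal N=0$ for $D<68$, and $\mathcal N/K<0.001p(D-21)$ otherwise. By \eqref{lin}, the quotient $(p^\circ-p)(D+1)/p(D-21)$ is at most $1.11$ for $D\le55$, and at most $1.31$ for $D\le99$. It follows that
\[
X\le\begin{cases}5&\text{if }D\le23,\\ p(D-21)+2p(D-32)+p(\lfloor D/4\rfloor+1)&\text{if }24\le D\le35,\\ 1.32\,p(D-21)&\text{if }36\le D\le99.\end{cases}
\]

Table \ref{t1} now proves \eqref{need} for $m\ge3$, using \eqref{K} and \eqref{par}. The bounds for $\vartheta$, $\mathsf E$ and the right side of \eqref{omega} are worst at the smallest $D$ of each row. For $D\le35$ the last column is checked at each $D$. For $D\ge36$ it is worst at the largest $D$ of each row. Indeed, the bound for $K/(D+176/3)$ increases with $D$, while $\Theta(D)/p(D-21)$ decreases, since
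\[
(\log\Theta)'\le\frac C{2\sqrt Y}-\frac{0.48}Y\le t(D-20).
\]

\begin{table}[ht]\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$D$&$m$&$\vartheta\le$&$\omega$&$\phi_m\ge$&$\mathsf E(1/\omega)\le$&left side $\ge$&right side $\le$\\\hline
21--23&3--5&.47&5.8&.237&.105&.020&.010\\
24--35&3--7&.47&5.4&.250&.060&.072&.061\\
36--55&3--9&.37&4.3&.250&.011&.146&.121\\
56--80&3--5&.17&3.6&.300&.002&.247&.227\\
56--80&6--10&.30&3.6&.300&.002&.208&.191\\
81--99&3--5&.116&3.2&.348&.001&.306&.303\\
81--99&6--12&.255&3.2&.359&.001&.266&.249\\\hline
\end{tabular}
\caption{The two sides of \eqref{need}.}\label{t1}
\end{table}

For $m=2$ we have $\phi_2=\frac12$. Compared with $m=3$, this raises the bound for the left side by a factor greater than $5/4$. The bound for $K$ rises by a factor less than $5/4$. \qed

\subsection{Proof of Theorem \ref{super} for $D\ge100$}
Suppose that $S\ge K$. We will show that $\mathcal G+\mathcal A>\mathcal L$, which contradicts Proposition \ref{cox}. In every odd splitting, one of $n_\gamma,n_{\gamma'}$ is at most $D/4$. So for $y\le40$, \eqref{Abound} and Proposition \ref{odd} give
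\begin{equation}\label{Alow}
\mathcal A\ge60.79\,b\,a(D)\,a(D/4)\,e^{\psi(y)-U(y)}.
\end{equation}
For $y>40$ we use only $\mathcal A\ge0$.

For $y\ge17$, Proposition \ref{even} bounds $\mathcal G$ from below. For $10\le y\le17$ we use Proposition \ref{haar} instead. Given an even splitting, order it so that $y_{\gamma'}\ge y_\gamma$, and write $y_{\gamma'}=(1-x)y$. By \eqref{split} and \eqref{tent}, $\Delta\ge g(y)\min(1,3x)$. If $x<\frac13$, then $p(1+D(\gamma'))\ge0.9999\,\tp(\gamma')$. Propositions \ref{lip} and \ref{haar} therefore give, for every $x$,
\[
c_0(\gamma)c_0(\gamma')\ge\tp(\gamma)\tp(\gamma')\Big(R(D)-0.0015-\frac{\Sigma(y)}{3g(y)}\Delta\Big).
\]
By Lemma \ref{crude}(b), $c_0(\beta)\le(R(D)+0.0003)p(D+1)$. We insert these bounds and Proposition \ref{odd} into Proposition \ref{haar}. Since $S\ge K$, we find that
\[
\frac{\Sigma(y)}{3g(y)}\,\mathcal G\ge0.9212\,b\big(D+\tfrac{176}3\big)e^{-U(y)}-0.002K-\frac{\mathcal N}{p(D+1)}.
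\]

Put $Q_0=e^{-11t(D+1)}$. By \eqref{lin},
\[
\frac{\mathcal N}{p(D+1)}\le\frac{1056\,Q_0^7}{(1-Q_0^2)^3\varphi(Q_0)^2}+0.001.
\]
For $y$ in $[10,12]$, $[12,15]$ and $[15,17]$, this is at most $0.05$, $0.5$ and $1.8$, respectively. On the same intervals $K\le5D+16$, and $(5D+16)e^{U(y)}/(D+176/3)$ is at most $31.9$, $24.8$ and $19$, respectively. Hence
\begin{equation}\label{Glow}
\frac{\mathcal G}D\ge\frac{3g(y)(D+176/3)}{y\,V(y)}\,(0.9212\,b-0.075),\qquad V(y):=y\,\Sigma(y)\,e^{U(y)}.
\end{equation}
The function $V$ is increasing, since its $i$th term has logarithmic derivative at least $(12.2i-24)/y^2$.

For fixed $y$, our lower bounds for $\mathcal G$ and $\mathcal A$ are affine in $m$. The upper bound for $\mathcal L$ obtained from \eqref{K} is convex in $m$. So it is enough to treat the two real values $m=2$ and $m=\sqrt{3/2}\,y$.

On an interval $[y_1,y_2]$, we bound each factor by its worse endpoint value. Put
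\begin{align*}
\mathcal G_0&=\begin{cases}3g(y_1)(y_1^2+176/3)/(y_1V(y_2))&\text{if }y_2\le17,\\ 0.577(1+3.6/y_2)(e^{g(y_1)}-1)&\text{if }y_1\ge17,\end{cases}\\
\mathcal A_0&=60.79\,a(y_2^2)\,a(y_2^2/4)\,e^{\psi(y_1)}\min_{i=1,2}y_i^{-2}e^{-U(y_i)},
\end{align*}
with $\mathcal A_0=0$ if $y_1\ge40$. Evaluate $b$ at $y_1$. By \eqref{Alow}, \eqref{Glow} and Proposition \ref{even}, the \emph{gain} $(\mathcal G+\mathcal A)/D$ is at least
\[
\mathcal G_0(0.9212b-0.075)+\mathcal A_0b\quad(y_2\le17),\qquad(\mathcal G_0+\mathcal A_0)\,b\quad(y_1\ge17).
\]
With $m$ also evaluated at $y_1$, the \emph{loss} $\mathcal L/D$ is at most
\[
\frac14-\frac{0.97}{y_2}+\frac{160}{y_1^4}+\frac{0.02}{y_1}\Big(2+\frac6m+\frac{8m}{y_1^2}\Big)+\frac{88}{my_2^2}\,\E\Big(\frac{35.64}{y_2}\Big).
\]
We bound $\E$ by the first three terms of \eqref{E2}, and take limits when $y_2=\infty$. In every row of Table \ref{t2} the gain exceeds the loss. \qed

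\begin{table}[ht]\small
\begin{tabular}{|c|c|c|c|c|cc|cc|}\hline
&&&&&\multicolumn{2}{c|}{$m=2$}&\multicolumn{2}{c|}{$m=\sqrt{3/2}\,y$}\\
$y_1,y_2$&$g(y_1)\ge$&$V(y_2)\le$&$\mathcal G_0\ge$&$\mathcal A_0\ge$&gain&loss&gain&loss\\\hline
10, 11&.0859&19.85&.205&.073&.238&.205&.195&.188\\
11, 12&.1065&24.32&.214&.076&.249&.208&.206&.190\\
12, 13&.1265&29.36&.218&.077&.254&.213&.212&.192\\
13, 14&.1459&35.09&.218&.078&.256&.217&.215&.195\\
14, 15&.1648&41.88&.214&.078&.253&.221&.213&.197\\
15, 16&.1834&50.65&.205&.078&.246&.226&.209&.200\\
16, 17&.2016&60.58&.196&.078&.239&.229&.204&.202\\\hline
17, 18&.2196&&.170&.077&.243&.233&.210&.205\\
18, 20&.2373&&.182&.072&.250&.240&.217&.210\\
20, 24&.2629&&.199&.060&.256&.251&.223&.217\\
24, 30&.3027&&.228&.046&.271&.261&.239&.224\\
30, 40&.3441&&.258&.024&.280&.273&.250&.231\\
40, 60&.3872&&.289&0&.287&.284&.260&.238\\
60, 100&.4319&&.322&0&.321&.294&.296&.243\\
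$100,\infty$&.4688&&.345&0&.344&.309&.323&.252\\\hline
\end{tabular}
\caption{Lower bounds for the gain and upper bounds for the loss.}\label{t2}
\end{table}

\subsection{Proof of Theorem \ref{main}}
We argue by induction on the height of a positive root. Real and null roots are covered by Example \ref{ex} and Weyl conjugacy. Any other positive root is conjugate to a root $\beta$ of no greater height, as in Section \ref{sec:rec}. If $m=1$ we use Example \ref{ex}, and if $D\le20$ we use Proposition \ref{ident}. Otherwise the induction hypothesis gives $c\le\tp$ for both members of each even splitting. By \eqref{split}, \eqref{pet} and Theorem \ref{super},
\[
\mult(\beta)\le c(\beta)\le\frac SK\,p(D+1)<p(D+1).\qed
\]

\subsection{Proof of Corollary \ref{rank4}}
A symmetric hyperbolic diagram of rank four has no multiple edges. It consists of a triangle and a fourth node joined to one, two or three of its vertices. The first case is $\F$. The other two are realized by $\alpha_0,\alpha_1,\alpha_2$ together with the real root $(2,0,\mathbf e)$, respectively $(3,0,\mathbf e)$. In each case the four roots are linearly independent, and no difference of two of them is a root. The corresponding algebra therefore embeds in $\F$, compatibly with the gradings and the bilinear forms (compare \cite{FN}). Now apply Theorem \ref{main}. \qed

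\section{Further questions}\label{sec:further}

Our results leave Conjecture \ref{conj} open for the hyperbolic algebras $A_n^{++}$ with $n\ge3$ and $D_n^{++}$. Niemann's identities of orders $7$, $5$, $3$ and $2$ are natural replacements for Theorem \ref{nie} in several of these cases. However, Table \ref{t2} has little room to spare, and we expect that higher ranks will require a sharper form of Lemma \ref{slice}. It would also be interesting to find a combinatorial explanation of Theorem \ref{main}, such as an injection from a basis of each root space into two-colored partitions. Because of $E_6^{++}$ and $E_{10}$, such a construction would have to depend on the diagram.

\end{document}
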